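Claude

*Autonomous unpublished manuscript*

# THE STANDARD MODEL WITH $2N^2$ COMPOSITE HIGGS DOUBLETS

## $N$ GENERATIONS OF QUARKS. MASSES, COUPLINGS AND MIXING

**Abstract:** Machet's extension of the Standard Model, whose Higgs doublets correspond to bilinear quark operators, has been worked out for one and two generations. We solve its charged meson sector, together with the Higgs masses tied to it, for any number $N$ of generations, any basis of doublets and complex quark mixing. The one-generation result $m_\xi\approx\sqrt2\,m_\pi$ becomes a sum rule and $N^2-1$ inequalities. We find the necessary and sufficient condition for given meson masses, CKM matrix and quasi-standard Higgs mass $M$ to be compatible. For $N=2$ it gives the optimal bound $M\geq3.07$ GeV. For $N=3$ it answers the question left open, in the negative: the measured CKM matrix would require a top-flavored meson lighter than 9.3 GeV. This obstruction is independent of the scalar potential and survives small departures from the orthogonality of mesons. For $N=1$, the term generated by $W$ loops allows $m_\xi=125$ GeV, while the light Higgs boson keeps a calculable mass near 0.1 MeV.

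## 1 Introduction

The model of [1,2] associates two doublets with each matrix $\Lambda_a$ of a basis of $N\times N$ matrices. Up to conjugation and sign conventions they are

$$
\Delta_a=\sqrt{z_a}\begin{pmatrix}\bar u\Lambda_a\gamma_5 d\\ \bar d_L\Lambda_a d_R+\bar u_R\Lambda_a u_L\end{pmatrix},\qquad
\hat\Delta_a=\sqrt{\hat z_a}\begin{pmatrix}\bar u\Lambda_a d\\ \bar d_L\Lambda_a d_R-\bar u_R\Lambda_a u_L\end{pmatrix}.
\tag{1}
$$

Here $u$ and $d$ are $N$-vectors of flavor eigenstates, and $z_a,\hat z_a>0$ are normalizations. For $N=1$ these are the doublets $K$ and $H$ of [2]. The main result of that work is that their Higgs bosons have masses

$$
m_\xi\approx\sqrt2\,m_\pi,\qquad m_\varsigma=m_\xi\,\frac{f_\pi}{\sigma}\approx68\ \text{keV},\qquad \sigma\approx\frac{2m_W}{g}.
\tag{2}
$$

The case $N=2$ was treated in [3,4], for one real basis and real mixing angles $\theta_u,\theta_d$. Those works obtained a sum rule for the Higgs spectrum, the bound $M\geq\sqrt2\,m_{D_s}=2.78$ GeV on the quasi-standard Higgs mass, and

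$$
\tan(\theta_d+\theta_u)\tan(\theta_d-\theta_u)=\frac{m_K^{-2}-m_D^{-2}}{m_\pi^{-2}-m_{D_s}^{-2}}.
\tag{3}
$$

In [4] a third generation was expected to bring agreement with observation, but no method was found to solve its equations. Quantum corrections were also postponed. We know of no later treatment of either question.

We proceed as follows. Sections 2 and 3 recall the Lagrangian. Section 4 solves the low energy conditions for all $N$. Sections 5 and 6 deduce the relations obeyed by the Higgs masses and by their couplings to the $W$. Section 7 determines exactly which masses and mixing matrices are allowed, and section 8 applies this to three generations. Section 9 identifies the symmetry behind the obstruction and examines corrections. Our assumptions are the four rules R1 to R4 stated along the way, which are those of [2,3] written for general $N$.

## 2 Kinetic terms and the $W$ mass

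Let $A$ run over all $2N^2$ doublets, hatted or not. The kinetic terms are $\sum_A(D_\mu\Delta_A)^\dagger D^\mu\Delta_A$. The neutral scalar of $\Delta_A$ has the vacuum expectation value (VEV) $v_A/\sqrt2$, so that

$$
\sum_Av_A^2=v_W^2\equiv\frac{4m_W^2}{g^2}\approx(246\ \text{GeV})^2.
\tag{4}
$$

## 3 Yukawa couplings

### 3.1 The basis of doublets and quark mixing

The real and imaginary parts of the neutral entries of (1) have definite parity when $\Lambda_a$ is hermitian. We write $\langle B,C\rangle=\mathrm{tr}\,B^\dagger C$.

**R1.** The $\Lambda_a$ are hermitian and orthonormal. Flavor and mass eigenstates are related by $u=U_uu_m$ and $d=U_dd_m$, with the same unitary matrices for both chiralities. No entry of the CKM matrix $V=U_u^\dagger U_d$ vanishes.

Up to irrelevant phases, the basis of [3,4] is

$$
E_{kk},\qquad (E_{kl}+E_{lk})/\sqrt2,\qquad i(E_{kl}-E_{lk})/\sqrt2\qquad(k<l),
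\tag{5}
$$

where the $E_{kl}$ are the elementary matrices. We allow any basis that satisfies R1.

### 3.2 The bosonised form

The terms that mix $\Delta_a$ and $\hat\Delta_a$ are required in [2,3] to cancel, since they would turn scalars into pseudoscalars. This leaves:

**R2.** At low energy, ${\cal L}_{Yukawa}^{eff}=-\sum_A\delta_A\,\Delta_A^\dagger\Delta_A$ with real $\delta_A$. One hatted doublet, called quasi-standard, has $\delta_A=0$.

## 4 The low energy limit

### 4.1 Charged pseudoscalar mesons

**R3.** Each operator $\bar u_{m,i}\gamma_5d_{m,j}$ is proportional to the field of a meson of mass $m_{ij}>0$. No crossed term between two different mesons occurs in ${\cal L}_{Yukawa}^{eff}$. The squared mass $m_{ij}^2$ is the ratio of the diagonal coefficients of this meson in $-{\cal L}_{Yukawa}^{eff}$ and in the kinetic terms.

This is the prescription of [3, section 4.2]. It leaves crossed kinetic terms in place. It also reads meson masses from the Yukawa terms, not from the effective potential, which is flat in these directions. Our results are exact statements about the model so defined, and we do not derive R3 from QCD.

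Let $\mathbf u_i$ and $\mathbf d_j$ be the columns of $U_u$ and $U_d$. The matrices $e_{ij}=\mathbf u_i\mathbf d_j^\dagger$ form a second orthonormal basis. The coefficient of $\bar u_{m,i}\gamma_5d_{m,j}$ in $\bar u\Lambda_a\gamma_5d$ is

$$
c_a^{ij}=(U_u^\dagger\Lambda_aU_d)_{ij}=\langle e_{ij},\Lambda_a\rangle .
\tag{6}
$$

Define two self-adjoint operators on matrices,

$$
{\cal Z}B=\sum_az_a\Lambda_a\langle\Lambda_a,B\rangle,\qquad
{\cal Q}B=\sum_a\delta_az_a\Lambda_a\langle\Lambda_a,B\rangle .
\tag{7}
$$

The kinetic and mass terms of the mesons are the matrix elements of $\cal Z$ and $\cal Q$ between the $e_{ij}$, times the proportionality constants of R3. These constants cancel in all that follows. With $\alpha,\beta$ standing for pairs of indices, R3 says that

$$
{\cal Q}e_\alpha=q_\alpha e_\alpha,\qquad m_\alpha^2=\frac{q_\alpha}{\langle e_\alpha,{\cal Z}e_\alpha\rangle}.
\tag{8}
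$$

### 4.2 Orthogonality

Because $\Lambda_a$ is hermitian, $\langle\Lambda_a,e_\beta^\dagger\rangle=c_a^\beta$. Hence $\langle e_\alpha,{\cal Q}e_\beta^\dagger\rangle=\sum_a\delta_az_ac_a^\alpha c_a^\beta$, which is symmetric:

$$
\langle e_\alpha,{\cal Q}e_\beta^\dagger\rangle=\langle e_\beta,{\cal Q}e_\alpha^\dagger\rangle .
\tag{9}
$$

For $\alpha=(k,l)$ and $\beta=(i,j)$ one also has

$$
J_{\alpha\beta}\equiv\langle e_\alpha,e_\beta^\dagger\rangle=V_{kj}V_{il}=J_{\beta\alpha}.
\tag{10}
$$

Inserting (8) into (9) gives $(q_\alpha-q_\beta)J_{\alpha\beta}=0$. No $J_{\alpha\beta}$ vanishes, so $\cal Q$ is a multiple of the identity. Thus *all the orthogonality conditions reduce to $\delta_az_a=q$, independent of $a$.* Since $m_\alpha^2>0$, the constant $q$ and all the $\delta_a$ are positive.

If crossed kinetic terms were forbidden as well, the same argument applied to $\cal Z$ would make all charged mesons degenerate. R3 therefore cannot be tightened in that way.

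### 4.3 Meson masses

Substituting $z_a=q/\delta_a$ into (8) yields

$$
\boxed{\ \frac1{m_{ij}^2}=\sum_a\frac{|c_a^{ij}|^2}{\delta_a}\ }
\tag{11}
$$

Both bases are orthonormal, so

$$
\sum_a|c_a^{ij}|^2=1,\qquad\sum_{i,j}|c_a^{ij}|^2=1.
\tag{12}
$$

For $N=2$ and the basis (5), eq. (11) is equivalent to eq. (40) of [3].

## 5 The scalar potential

### 5.1 The effective potential

**R4.** The effective potential is

$$
V_{eff}=\sum_A\Big[\Big(\delta_A-\frac{m_H^2}{2}\Big)\Delta_A^\dagger\Delta_A+\frac{\lambda_H}{4}(\Delta_A^\dagger\Delta_A)^2\Big],\qquad\lambda_H>0,
\tag{13}
$$

and the VEV's are real solutions of $\partial V_{eff}/\partial(\Delta_A^\dagger\Delta_A)=0$.

The Higgs bosons do not mix. As in [2,3], their masses are

$$
M_A^2=\tfrac12\lambda_Hv_A^2=M^2-2\delta_A\geq0,
\tag{14}
$$

where $M=m_H$ is the mass of the quasi-standard one.

### 5.2 The masses of the Higgs bosons

We use a classical result [5]. If $y=Sw$ with $S$ doubly stochastic, then the sum of the $p$ smallest entries of $w$ is at most that of the $p$ smallest entries of $y$, and the two full sums agree. By (11) and (12) this applies to $y=(m_{ij}^{-2})$ and $w=(1/\delta_a)$.

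Order the mesons as $m_1\leq\dots\leq m_{N^2}$ and the unhatted Higgs bosons as $M_1\geq\dots\geq M_{N^2}$. With (14),

$$
\boxed{\ \sum_{l=k}^{N^2}\frac{2}{M^2-M_l^2}\ \leq\ \sum_{l=k}^{N^2}\frac1{m_l^2}\quad(1\leq k\leq N^2),\quad\text{with equality for }k=1\ }
\tag{15}
$$

For $N=1$ this is $m_\xi^2-m_\varsigma^2=2m_\pi^2$. Together with $v=f_\pi$ and (14), it reproduces (2). For $N=2$ the equality is the sum rule of [3].

Taking $k=N^2$, and then comparing $k=1$ with $k=2$, gives for all $N$

$$
M^2\geq2m_{N^2}^2+M_{N^2}^2,\qquad
\frac{2}{\sum_lm_l^{-2}}\leq M^2-M_1^2\leq2m_1^2.
\tag{16}
$$

The first inequality proves the expectation of [2,4] that some Higgs mass grows at least like that of the heaviest meson. The second shows that the quasi-standard boson always has a partner whose squared mass is lower by at most $2m_\pi^2$.

## 6 Couplings of the Higgs bosons

The coupling of the boson $A$ to two $W$'s, divided by its Standard Model value, is $\kappa_A=v_A/v_W$. Eqs. (4) and (14) give

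$$
\kappa_A^2=\frac{M_A^2}{\sum_BM_B^2},\qquad\lambda_H=\frac2{v_W^2}\sum_BM_B^2 .
\tag{17}
$$

By (16), the quasi-standard boson and its partner alone contribute

$$
M^2+M_1^2\geq4m_{N^2}^2-2m_1^2
\tag{18}
$$

to the sum. A heavy meson therefore forces a large quartic coupling, and it suppresses the $WW$ coupling of every light Higgs boson.

## 7 Mixing

### 7.1 The exact condition

Set

$$
x_{ij}^2=\frac1{m_{ij}^2}-\frac2{M^2}=\sum_at_a|c_a^{ij}|^2,\qquad t_a=\frac1{\delta_a}-\frac2{M^2}\geq0,
\tag{19}
$$

where we used (11), (12) and (14). By (6), $c_a=(U_u^\dagger\Lambda_aU_u)V$ is a hermitian matrix times $V$. Consequently

$$
\boxed{\ \frac1{m_{ij}^2}-\frac2{M^2}=\sum_r\big|(B_rV)_{ij}\big|^2\quad\text{for some hermitian matrices }B_r\ }
\tag{20}
$$

Conversely, suppose that (20) holds. The tensor $\sum_rB_r\otimes B_r$ is symmetric and positive semidefinite on the real space of hermitian matrices. It thus equals $\sum_at_a\Lambda_a\otimes\Lambda_a$ for some hermitian orthonormal basis and some $t_a\geq0$. It follows that

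$$
\sum_r|(B_rV)_{ij}|^2=\sum_at_a|(\Lambda_aV)_{ij}|^2 .
$$

Choose $U_u=1$, $U_d=V$, $1/\delta_a=t_a+2/M^2$ and $z_a=q/\delta_a$ with $q>0$. Then ${\cal Q}=q$, eq. (11) returns the given masses, and $M_a^2\geq0$. The remaining hatted couplings can take any values up to $M^2/2$, and (17) fixes $\lambda_H$.

Hence *the data $(m_{ij},V,M)$ occur in a model obeying R1 to R4 if and only if (20) holds.* For every $N$, this asks for one real positive semidefinite matrix subject to $N^2$ linear equations.

### 7.2 Polygons

The matrices $c_aV^\dagger$ and $V^\dagger c_a$ are hermitian, that is,

$$
\sum_j\overline{V_{kj}}\,c_a^{ij}=\sum_jV_{ij}\,\overline{c_a^{kj}},\qquad
\sum_i\overline{V_{ij}}\,c_a^{il}=\sum_iV_{il}\,\overline{c_a^{ij}}.
\tag{21}
$$

Multiply by $\sqrt{t_a}$ and read these as identities between vectors with components labeled by $a$. By (19), the vector $(\sqrt{t_a}\,c_a^{ij})_a$ has length $x_{ij}$. Each identity then describes a closed polygon with $2N$ sides, as in the familiar isospin triangles:

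$$
\begin{aligned}
&\text{rows } i\neq k:&&|V_{kj}|\,x_{ij},\quad|V_{ij}|\,x_{kj}&&(j=1,\dots,N),\\
&\text{columns } j\neq l:&&|V_{ij}|\,x_{il},\quad|V_{il}|\,x_{ij}&&(i=1,\dots,N).
\end{aligned}
\tag{22}
$$

*In each list, no side exceeds the sum of the others.* The basis $\Lambda_a$ and the separate rotations $U_u,U_d$ have dropped out.

The argument works for any non-negative weights. With $1/\delta_a$ in place of $t_a$, it shows that (22) also holds for $x_{ij}=1/m_{ij}$. That version does not use R4.

### 7.3 Two generations

Condition (20) is unchanged by rephasing $V$. We may therefore take $V$ to be the rotation with $c=\cos\theta_c>0$ and $s=\sin\theta_c>0$. The polygon has sides $sx_\pi,\ cx_K,\ cx_D,\ sx_{D_s}$.

Here its closure is also sufficient. If the four inequalities hold, there are vectors $\mathbf X_{ij}\in\mathbb R^2$ of lengths $x_{ij}$ with

$$
-s\mathbf X_{11}+c\mathbf X_{12}=c\mathbf X_{21}+s\mathbf X_{22}.
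$$

Each Cartesian component $r=1,2$ defines a real matrix $X^{(r)}$. The last equation says that $B_r=X^{(r)}V^T$ is symmetric, which gives (20).

Since $x_\pi>x_{D_s}$ and $x_K>x_D$, the exact condition is $M\geq\sqrt2\,m_{D_s}$ together with

$$
\frac{x_K-x_D}{x_\pi+x_{D_s}}\leq\tan\theta_c\leq\frac{x_K+x_D}{x_\pi-x_{D_s}}.
\tag{23}
$$

We take the charged meson masses from [6], in GeV:

| $\pi$ | $K$ | $D$ | $D_s$ | $B$ | $B_c$ |
|---|---|---|---|---|---|
| 0.13957 | 0.49368 | 1.8697 | 1.9684 | 5.2794 | 6.2745 |

The interval (23) widens as $M$ grows and tends to $[0.194,\,0.385]$. Its lower end reaches the measured $\tan\theta_c=0.2309$ at $2/M^2=0.212\ \text{GeV}^{-2}$, where $(x_\pi,x_K,x_D,x_{D_s})=(7.150,\,1.973,\,0.272,\,0.215)\ \text{GeV}^{-1}$. Its upper end is then already $0.32$. The allowed range is thus exactly

$$
\boxed{\ M\geq3.07\ \text{GeV}\quad(N=2)\ }
\tag{24}
$$

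The value 3.24 GeV fitted in [4] for the basis (5) lies in this range.

### 7.4 The relation (3) for $N$ generations

In the basis (5) every $\Lambda_a^2$ is diagonal. Write $\sum_a\Lambda_a^2/\delta_a=\mathrm{diag}(h_k)$. Summing (11) over one index gives

$$
\sum_jm_{ij}^{-2}=\sum_k|(U_u)_{ki}|^2h_k,\qquad
\sum_im_{ij}^{-2}=\sum_k|(U_d)_{kj}|^2h_k .
\tag{25}
$$

The two sets of equations have the same total. Eliminating the $h_k$ generically leaves $N-1$ relations between masses and mixing, valid for arbitrary phases. For $N=2$ the single relation is (3).

## 8 Three generations

### 8.1 The polygons do not close

The model now contains three top-flavored charged pseudoscalars. Let $m_T$ be the smallest of their masses. In [2,4] such states are expected near the top mass, where they would lift the Higgs mass to the weak scale. The measured mixing is [6]

$$
|V|=\begin{pmatrix}0.9744&0.2250&0.00373\\0.2249&0.9735&0.0418\\0.0086&0.0411&0.9991\end{pmatrix}.
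$$

The polygon of rows $c$ and $t$, with $x_{ij}=1/m_{ij}$, requires

$$
\frac{|V_{tb}|}{m_{B_c}}\leq\frac{|V_{td}|}{m_D}+\frac{|V_{ts}|}{m_{D_s}}+\frac{|V_{cd}|+|V_{cs}|+|V_{cb}|}{m_T}.
\tag{26}
$$

The table gives this inequality and the three others that involve the third generation. Sides are in $\text{GeV}^{-1}$.

| Polygon | Chosen side | Other sides without top | Coefficient of $1/m_T$ | Upper bound on $m_T$ |
|---|---|---|---|---|
| rows $c,t$ | $\lvert V_{tb}\rvert/m_{B_c}=0.1592$ | 0.0255 | 1.240 | 9.3 GeV |
| columns $d,b$ | $\lvert V_{ud}\rvert/m_B=0.1846$ | 0.0849 | 1.008 | 10.2 GeV |
| columns $s,b$ | $\lvert V_{cs}\rvert/m_{B_c}=0.1552$ | 0.0714 | 1.040 | 12.5 GeV |
| rows $u,t$ | $\lvert V_{tb}\rvert/m_B=0.1892$ | 0.1449 | 1.203 | 27.2 GeV |

Therefore

$$
\boxed{\ m_T\leq9.3\ \text{GeV}\ }
\tag{27}
$$

which is less than one eighteenth of the top mass. The experimental errors move this bound by less than 0.1 GeV.

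One can instead impose $m_T\geq170$ GeV and ask what mixing is needed. Put $\epsilon^2=1-|V_{tb}|^2$. The Cauchy–Schwarz inequality turns (26) into

$$
\frac{\sqrt{1-\epsilon^2}}{m_{B_c}}\leq\epsilon\sqrt{m_D^{-2}+m_{D_s}^{-2}}+\frac{\sqrt3}{m_T}.
$$

This forces $\epsilon>0.19$, whereas the measured value is $0.042$.

*No choice of basis, normalizations, Yukawa couplings, quark rotations or scalar potential reconciles R1 to R3 with the observed three generations.*

### 8.2 The 125 GeV boson

Rule R4 leads to a second obstruction, whatever the size of the mixing. If the heaviest meson weighs at least 170 GeV, (16) puts two Higgs bosons above 240 GeV. Eqs. (17) and (18) then give $\lambda_H>3.8$, and $\kappa^2<0.12$ for any single boson at 125 GeV.

Even if all sixteen other Higgs bosons sat at 125 GeV, their $\kappa^2$ would add up to less than $0.69$. The measured $WW$ coupling is close to the standard one [7].

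## 9 Symmetries and corrections

### 9.1 The custodial $SU(2)$ and approximate orthogonality

The pseudoscalars of the $\Delta_a$ form real triplets of the custodial $SU(2)$. The most general invariant kinetic and mass terms for them have real symmetric matrices $Z_{ab}>0$ and $Q_{ab}$, which replace the diagonal ones in (7).

Eq. (9) remains true. A real rotation of the $\Lambda_a$ diagonalizes $Z$, so (22) holds with $x_\alpha=\langle e_\alpha,{\cal Z}e_\alpha\rangle^{1/2}$. The bound (27) thus survives every custodial-invariant correction to these terms, including couplings between different doublets.

Exact orthogonality is not needed either. Let $\cal D$ be the diagonal part of $\cal Q$ in the basis $e_\alpha$, with entries $q_\alpha>0$. Keep the definition (8) of $m_\alpha$, and suppose only that

$$
|\langle B,({\cal Q}-{\cal D})C\rangle|\leq\eta\,\langle B,{\cal D}B\rangle^{1/2}\langle C,{\cal D}C\rangle^{1/2}\quad\text{for all }B,C,\qquad\eta<1.
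\tag{28}
$$

Since $\langle e_\beta^\dagger,{\cal Q}e_\beta^\dagger\rangle=q_\beta$, this implies $\langle e_\beta^\dagger,{\cal D}e_\beta^\dagger\rangle\leq q_\beta/(1-\eta)$. Splitting $\cal Q$ into $\cal D$ and ${\cal Q}-{\cal D}$ on both sides of (9) then gives

$$
|q_\alpha-q_\beta|\,|J_{\alpha\beta}|\leq\eta'\sqrt{q_\alpha q_\beta},\qquad\eta'=\frac{2\eta}{\sqrt{1-\eta}}.
$$

It follows that $\sqrt{q_\alpha/q_\beta}\leq1+\eta'/|J_{\alpha\beta}|$.

The sides of the polygon now involve $x_\alpha=\sqrt{q_\alpha}/m_\alpha$. Take $\beta=(c,b)$, so that $|J_{kl,\beta}|=|V_{kb}V_{cl}|$, and divide by $\sqrt{q_\beta}$. The right-hand side of (26) acquires the extra term

$$
\eta'\left(\frac{|V_{td}|}{|V_{cb}V_{cd}|\,m_D}+\frac{|V_{ts}|}{|V_{cb}V_{cs}|\,m_{D_s}}+\frac{3}{|V_{tb}|\,m_T}\right).
\tag{29}
$$

For $m_T\geq170$ GeV the inequality implies $0.1592\leq0.0328+1.021\,\eta'$. *Three generations remain excluded for all $\eta\leq0.05$.*

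### 9.2 $W$ loops

The $SU(2)_L$ gauge boson masses depend on the scalars only through $\rho=\sum_A\Delta_A^\dagger\Delta_A$. In the Landau gauge, the one-loop $W$ contribution to the potential [8] is therefore a function of $\rho$, and so is its counterterm $\rho^2$.

For $N=1$ this contribution, of order $g^4/16\pi^2$, far exceeds $\lambda_H\approx10^{-6}$. This is the effect behind the Linde–Weinberg bound [9].

We accordingly add an arbitrary function $F(\rho)$ to (13) and compute the masses from the curvature. With $s_A=v_A/\sqrt2$ and ${\cal M}^2=m_H^2-2F'$, stationarity and the Higgs mass matrix read

$$
\lambda_Hs_A^2={\cal M}^2-2\delta_A,\qquad
\frac12\frac{\partial^2V_{eff}}{\partial s_A\partial s_B}=\lambda_Hs_A^2\,\delta_{AB}+2F''s_As_B .
\tag{30}
$$

Section 7 is unchanged, with $\cal M$ in place of $M$. The diagonal term of the mass matrix has two entries at least equal to ${\cal M}^2-2m_1^2$, and ${\cal M}^2\geq2m_{N^2}^2$. The plane of these two fields contains a direction orthogonal to $(s_A)$, on which $F''$ does not act. So, *for every $F$, some Higgs boson has a squared mass of at least $2(m_{N^2}^2-m_1^2)$.* The coupling bounds of section 8.2, on the other hand, assume $F=0$.

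For $N=1$ the VEV's are $f_\pi$ and $\sigma$ as in [2], and (30) still gives $\lambda_H=4m_\pi^2/(\sigma^2-f_\pi^2)$. The mass matrix has

$$
\text{trace}=\tfrac12(\lambda_H+2F'')v_W^2,\qquad
\det=\tfrac14\lambda_H(\lambda_H+4F'')f_\pi^2\sigma^2 .
$$

Eliminating $F''$ relates the two masses exactly:

$$
\boxed{\ m_\varsigma^2=\frac{\lambda_Hf_\pi^2\sigma^2\,(4m_\xi^2-\lambda_Hv_W^2)}{4\,(v_W^2m_\xi^2-\lambda_Hf_\pi^2\sigma^2)}\approx\frac{4m_\pi^2f_\pi^2}{\sigma^2}\Big(1-\frac{m_\pi^2}{m_\xi^2}\Big)\ }
\tag{31}
$$

The approximation drops relative terms of order $f_\pi^2/\sigma^2$ when $m_\xi\geq\sqrt2\,m_\pi$.

The choice $m_\xi=\sqrt2\,m_\pi$ returns (2), but $m_\xi$ is now free. Raising it to 125 GeV multiplies $m_\varsigma$ by only $\sqrt2$, from 68 to 96 keV with the inputs of [2]. The two bosons mix by an angle of order $f_\pi/\sigma$, so $\xi$ keeps a standard coupling to the $W$.

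### 9.3 Giving up parity

The operators (1) remain $SU(2)_L$ doublets for an arbitrary complex orthonormal basis $\Lambda_a$. Allow such bases, and ask that both $\cal Z$ and $\cal Q$ be diagonal on mesons with distinct masses.

The operator ${\cal Z}^{-1}{\cal Q}$ has eigenvectors $\Lambda_a$ with eigenvalues $\delta_a$. It also has eigenvectors $e_{ij}$ with the distinct eigenvalues $m_{ij}^2$. The two bases must therefore coincide up to order and phases.

Conversely, $\Lambda_a=e_{ij}$ and $\delta_a=m_{ij}^2$ meet both requirements for any masses and any $V$. The $N^2$ unhatted Higgs masses are then

$$
M_{ij}^2=M^2-2m_{ij}^2,
\tag{32}
$$

which saturates all of (15).

Hermiticity is thus the assumption responsible for (27). Dropping it costs the definite parity of the Higgs fields and the custodial symmetry. We do not claim that this variant fits neutral mesons or flavor data.

## 10 Conclusion and prospects

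The low energy determination of the Higgs masses in [2] extends to any number of generations through (11), (15) and (20). These relations differ from the general bounds on multi-doublet spectra [10,11], which limit masses from above in terms of quartic couplings. Here the masses are tied to those of mesons and to quark mixing.

For one generation the light Higgs mass stays calculable when $W$ loops are included. For two, the allowed range of $M$ is known exactly. For three, the model has no solution with the observed masses and mixing.

We have not used neutral mesons, charged scalars or the couplings to fermions. They can only add constraints, so all our bounds hold in any fuller version of the model, while the converse statements refer to R1 to R4 alone. A realistic three-generation version would have to break the custodial symmetry in the quadratic terms of the mesons, or depart appreciably from R3.
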